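\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\unit}{\mathrm{unit}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}

\begin{document}

\title[Hecke action on ordinary Drinfeld cuspforms]{Triviality and non-triviality of the Hecke action on ordinary Drinfeld cuspforms of arbitrary rank and level}
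\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rank $r\geq 2$ and weight $k\geq r$, we determine the levels $\Gamma_1(\frn)$ at which the Hecke action on $\wp$-ordinary Drinfeld cuspforms for $\bF_q[t]$ is trivial. This happens if and only if $\frn$ is a power of $\wp$ and either $\deg(\wp)=1$, or $\deg(\wp)=r=2$ and $q$ is even. We deduce it from a triviality theorem which holds at every level, for the subspace on which all Hecke eigenvalues are $\wp$-adic units.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $q$ be a power of a prime $p$. Put $A=\bF_q[t]$, $K=\bF_q(t)$ and $K_\infty=\bF_q((1/t))$, and write $\bC_\infty$ for a completed algebraic closure of $K_\infty$. Take integers $k\geq r\geq 2$ and a non-constant monic polynomial $\frn\in A$. We consider the group
\[
\Gamma_1(\frn)=\{\gamma\in \SL_r(A)\mid \gamma\bmod \frn\text{ is upper triangular with diagonal entries }1\}
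\]
and the space $S_k(\Gamma_1(\frn))$ of Drinfeld cuspforms of rank $r$ and weight $k$ for this group, in the sense of Basson--Breuer--Pink \cite{BBP}. For every monic irreducible $Q\in A$, this space carries Hecke operators $T_{Q,1},\ldots,T_{Q,r-1}$ (\S\ref{SubsecHecke}).

Fix a monic irreducible $\wp\in A$ and a $K$-embedding of the algebraic closure $\bar{K}\subseteq\bC_\infty$ of $K$ into an algebraic closure of the completion $K_\wp$. By a $\wp$-adic unit we mean an element of $\bar{K}$ whose image has valuation zero. For $\wp\mid\frn$, the ordinary subspace $S_k^\ord(\Gamma_1(\frn))$ is the sum of those simultaneous generalized eigenspaces on which the eigenvalues of $T_{\wp,1},\ldots,T_{\wp,r-1}$ are $\wp$-adic units.

For $r=2$ and $\wp=t$, Hattori \cite{Hat2} proved that $S_k^\ord(\Gamma_1(t^n))$ has dimension $q^{n-1}$ and that every Hecke operator is the identity on it. For other levels, still with $r=2$, he recently showed that the set of Hecke eigensystems of finite slope does not change when the power of $\wp$ in the level is raised, and he determined how their multiplicities grow \cite{Hat3}. This does not tell at which levels the action is trivial. In higher rank, Nicole--Rosso \cite{NR} constructed Hida families, and B\"ockle--Gr\"af--Kaiser \cite{BGK} computed slopes on harmonic cocycles of rank three and level $t$. Our main result settles the question of triviality in all ranks and at all levels $\Gamma_1(\frn)$.

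\begin{thm}[\S\ref{SubsecMain}]\label{ThmMain}
Let $k\geq r\geq 2$ and $\wp\mid\frn$. The Hecke operators all act as the identity on $S_k^\ord(\Gamma_1(\frn))$ if and only if $\frn=\wp^n$ for some $n\geq 1$ and one of the following holds.
\begin{itemize}
\item[(a)] $\deg(\wp)=1$.
\item[(b)] $\deg(\wp)=2$, $r=2$ and $q$ is even.
\end{itemize}
The dimension of $S_k^\ord(\Gamma_1(\wp^n))$ is $q^{(r-1)(n-1)}$ in case \textup{(a)} and $(q+1)q^{2(n-1)}$ in case \textup{(b)}.
\end{thm}

Behind this lies a form of triviality which needs no assumption on $\frn$ or $\wp$. Let $S_k^\unit(\Gamma_1(\frn))$ be the sum of the simultaneous generalized eigenspaces on which the eigenvalues of \emph{all} the $T_{Q,i}$ are $\wp$-adic units.

\begin{thm}[\S\ref{SubsecUnit}]\label{ThmUnit}
Let $k\geq r\geq 2$. For any $\frn$, and for any $\wp$ whether it divides $\frn$ or not, every Hecke operator is the identity on $S_k^\unit(\Gamma_1(\frn))$. The dimension of this space is
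\[
\delta(\frn):=\left(\frac{\sharp(A/(\frn))^\times}{q-1}\right)^{r-1}.
\]
\end{thm}

In particular, the trivial eigensystem is not congruent to any other cuspidal eigensystem of the same weight and level, modulo any prime. One may compare P\'al's theorem that $p$ is not an Eisenstein prime for Drinfeld modular curves of prime level \cite{Pal}.

It is suggested in \cite{Hat2} that Hida theory is trivial in level $\Gamma_1(t^n)$. In rank two we show that it is not trivial outside (a) and (b), although by \cite{Hat3} the eigensystems remain constant in the tower of levels.

\begin{thm}[\S\ref{SubsecHida}]\label{ThmHida}
Suppose that $r=2$ and that neither \textup{(a)} nor \textup{(b)} holds. Then there exists $Q\neq\wp$ with the following properties.
\begin{enumerate}
\item For some $k\geq 3$, the operator $T_{Q,1}$ has an eigenvalue on $S_k^\ord(\Gamma_1(\wp))$ which is transcendental over $\bF_q$.
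\item The sizes of the Jordan blocks of $T_{Q,1}$ on $S_2^\ord(\Gamma_1(\wp^n))$ are unbounded as $n\to\infty$.
\end{enumerate}
\end{thm}

Let us describe the proofs. Following \cite{Hat2}, we use linear Fourier coefficients to produce a quotient with trivial Hecke action. To see that this quotient exhausts the unit part, we look at the leading coefficient of an eigenform vanishing to order at least two. It shows that the eigenvalues define a non-constant function on $A$ which is both multiplicative and polynomial. The reduction of such a function has a non-trivial zero, so some eigenvalue is not a unit. The argument applies to weak modular forms, which allows an induction on the rank.

For Theorem \ref{ThmMain}, we pass to level $\wp$ by means of the $p$-group of diamond operators, as in \cite{Hat2,Hat3}, and to weight $r$ by Hida's weight reduction, as adapted in \cite{Hat1}. In rank two the latter step rests on Teitelbaum's description of cuspforms by the Steinberg module \cite{Tei}. In its place we use Poincar\'e series, together with a dimension formula of Pink \cite{Pin} in level $t$. What remains is a question on the Steinberg representation of $\SL_r(\bF_q)$.

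In \S\ref{SecDCF} we compute the Fourier coefficients that we need. Theorem \ref{ThmUnit} is proved in \S\ref{SecUnit}. In \S\ref{SecSt} we count ordinary Poincar\'e series, and in \S\ref{SecTriv} we prove Theorems \ref{ThmMain} and \ref{ThmHida}.

\section{Drinfeld cuspforms of rank $r$ and level $\Gamma_1(\frn)$}\label{SecDCF}

Put $G=\SL_r$. Let $B$ be its upper triangular subgroup and $N$ the unipotent radical of $B$. We denote by $\Gamma(\frn)\subseteq\Gamma_1(\frn)\subseteq\Gamma_0(\frn)$ the inverse images in $G(A)$ of $\{1\}$, $N(A/(\frn))$ and $B(A/(\frn))$. A prime on a symbol usually indicates the corresponding object of rank $r-1$.

\subsection{Fourier expansions}\label{SubsecExp}

Let $\tilde{\Omega}^r$ be the set of column vectors $\omega\in\bC_\infty^r$ whose entries are linearly independent over $K_\infty$. For a function $f$ on $\tilde\Omega^r$ and $g\in\GL_r(K)$, put
\[
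(f|g)(\omega)=\det(g)f(g\omega).
\]
A weak modular form of weight $k$ for a congruence subgroup $\Gamma\subseteq G(A)$ is a $\Gamma$-invariant function which is homogeneous of degree $-k$ and rigid analytic on the slice $\omega_r=1$. We allow $r=1$, where these are the multiples of $\omega^{-k}$.

Let $r\geq 2$. We write $\omega=(z,\omega')$ with $\omega'\in\tilde\Omega^{r-1}$, and put
\[
\Lambda=A^{r-1}\omega',\quad x=e_\Lambda(z)=z\prod_{0\neq\beta\in\Lambda}\left(1-\frac{z}{\beta}\right),\quad u=\frac1x=\sum_{\beta\in\Lambda}\frac{1}{z+\beta}.
\]
Let $d(z)$ be the distance from $z$ to $K_\infty\Lambda$. For fixed $\omega'$, a $\Lambda$-periodic analytic function of $z\in\bC_\infty\setminus K_\infty\Lambda$ is a Laurent series in $u$ for $d(z)$ large, that is, for $|u|$ small. For a weak modular form $f$ of weight $k$ for $\Gamma_1(\frn)$, we write this series as
\[
f=\sum_{m\in\bZ}c_m(f)(\omega')u^m.
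\]
Then $c_m(f)$ is a weak modular form of weight $k-m$ for $\Gamma'_1(\frn)$ \cite[Proposition 5.4 and Theorem 5.9]{BBP}.

A weak modular form $f$ is a cuspform if $(f|g)(z,\omega')\to0$ as $d(z)\to\infty$, for all $g\in\GL_r(K)$ and all $\omega'$. The space $S_k(\Gamma)$ of cuspforms is finite-dimensional \cite[Theorem 11.1]{BBP}.

The first part of the next lemma is a generating function for Goss polynomials. For $r=2$, see \cite[\S\S3 and 7]{Gek}, and also \cite{Arm}, where Hecke operators are studied through the coefficients of the Carlitz module.

\begin{lem}\label{LemCoeff}
Let $\Lambda_1\supseteq\Lambda$ be an $A$-lattice of rank $r-1$, and let $F(z)=\sum_{j\in\bZ}b_je_{\Lambda_1}(z)^{-j}$ be a $\Lambda_1$-periodic analytic function. For a polynomial $\sum_j a_jZ^j$, put $\langle F,\sum_j a_jZ^j\rangle=\sum_j a_jb_{j+1}$.
\begin{enumerate}
\item Let $0\neq\frem\in A$ satisfy $\frem\Lambda_1\subseteq\Lambda$, and let $\psi$ be the additive polynomial with $\psi(e_{\Lambda_1}(z))=e_\Lambda(\frem z)$. For $m\geq1$, the coefficient of $u^m$ in
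\[
\frac1\frem\sum_{\beta\in\Lambda/\frem\Lambda_1}F\left(\frac{z+\beta}{\frem}\right)
\]
is $\langle F,\psi(Z)^{m-1}\rangle$. In particular, the coefficient of $u$ is $b_1$.
\item Suppose $\Lambda_1\neq\Lambda$. Then the coefficient of $u$ in $F$ is zero. If $m\geq1$ and $b_j=0$ for all $j<m$, then $F\in u^{2m}\bC_\infty[[u]]$.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers $y=e_{\Lambda_1}((z+\beta)/\frem)$ are the roots of $\psi(Z)=x$, and the derivative of $\psi$ is $\frem$. Logarithmic differentiation gives
\[
\frac1\frem\sum_{j\geq1}Z^{j-1}\sum_y y^{-j}=\frac1\frem\sum_y\frac{1}{y-Z}=\frac{1}{x-\psi(Z)}=\sum_{m\geq1}\psi(Z)^{m-1}u^m .
\]
For $j\leq0$, the sum $\sum_yy^{-j}$ is a polynomial in $x$. This proves (1). Assertion (2) holds because $e_{\Lambda_1}(z)$ is a polynomial in $x$ of degree $[\Lambda_1:\Lambda]\geq2$.
\end{proof}

\subsection{Hecke operators}\label{SubsecHecke}

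Write $\Gamma=\Gamma_1(\frn)$. The abelian group
\[
D=\Gamma_0(\frn)/\Gamma\simeq((A/(\frn))^\times)^{r-1}
\]
acts on weak modular forms for $\Gamma$ by the diamond operators $f\mapsto f|\eta$. For a monic irreducible $Q$ and $0\leq i\leq r-1$, put $h_{Q,i}=\diag(Q^{-1}I_i,I_{r-i})$ and
\[
T_{Q,i}f=\sum_{g\in\Gamma\backslash\Gamma h_{Q,i}\Gamma}f|g.
\]
Thus $T_{Q,0}=1$. For $r=2$, the operator $T_{Q,1}$ is the operator $T_Q$ of \cite{Hat2}, with the same normalization.

Let $\cK\subseteq\GL_r(\hat{A})$ be the inverse image of $N(A/(\frn))$. For $h=h_{Q,i}$, strong approximation shows that $\Gamma h\Gamma$ consists of the elements of $\GL_r(K)\cap\cK h\cK$ of determinant $\det(h)$, and that $\Gamma\backslash\Gamma h\Gamma=\cK\backslash\cK h\cK$. Hence products of these operators can be computed locally. By the commutativity of the spherical Hecke algebra for $Q\nmid\frn$ and the Iwahori decomposition for $Q\mid\frn$, the Hecke and diamond operators all commute.

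If $Q\mid\frn$, the cosets are represented by
\begin{equation}\label{EqnU}
h_{Q,i}\begin{pmatrix}I_i&b\\0&I_{r-i}\end{pmatrix},\quad b\in M_{i\times(r-i)}(A)\bmod Q.
\end{equation}
If $Q\nmid\frn$, they correspond to the $A$-lattices $A^r\subseteq\cL\subseteq Q^{-1}A^r$ of row vectors with $\cL/A^r\simeq(A/(Q))^i$. The coset of $\cL$ consists of the $g$ such that $A^rg=\cL$, $\det(g)=Q^{-i}$, and $g\bmod\frn$ is upper triangular with the same diagonal as $h_{Q,i}$. In particular, the inclusion $S_k(\Gamma_1(\wp))\subseteq S_k(\Gamma_1(\wp^n))$ is Hecke equivariant.

\begin{lem}\label{LemHecke}
Let $f$ be a weak modular form for $\Gamma$ and let $1\leq i\leq r-1$. Then
\begin{equation}\label{EqnHecke}
T_{Q,i}f=\sum_{g'}\ \sum_{b\in Q^{-1}A^{r-1}/A^{r-1}g'}f\Big|\begin{pmatrix}Q^{-1}&b\\0&g'\end{pmatrix}+\sum_j f\Big|\eta_j\begin{pmatrix}1&0\\0&g'_j\end{pmatrix}.
\end{equation}
Here $g'$ runs over coset representatives for $T'_{Q,i-1}$. The last sum is empty if $Q\mid\frn$. Otherwise $\eta_j\in\Gamma_0(\frn)$, and $A^{r-1}g'_j$ contains $A^{r-1}$ with quotient $(A/(Q))^i$. Moreover, for $\eta'\in\Gamma'_0(\frn)$ we have
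\begin{equation}\label{EqnC1}
c_1(T_{Q,i}f)=T'_{Q,i-1}c_1(f),\quad c_1(f|\diag(1,\eta'))=c_1(f)|\eta'.
\end{equation}
\end{lem}
\begin{proof}
For $Q\mid\frn$, separate the first row in (\ref{EqnU}). For $Q\nmid\frn$, the first sum accounts for the lattices $\cL$ whose projection to the first coordinate is $Q^{-1}A$. Any other $\cL$ equals $A\oplus A^{r-1}g'_j$ with $g'_j$ upper triangular of determinant $Q^{-i}$, and we choose $\eta_j$ so as to correct the diagonal modulo $\frn$. This gives (\ref{EqnHecke}). Applying the two parts of Lemma \ref{LemCoeff} to the two sums, we get the first equality of (\ref{EqnC1}). The second holds since $\eta'$ preserves $\Lambda$.
\end{proof}

\subsection{Poincar\'e series}\label{SubsecPoin}

Let $X$ be a column vector of variables $X_1,\ldots,X_r$. Let $R_k$ be the $K$-span of the rational functions
\begin{equation}\label{EqnFrac}
\prod_{i=1}^r(gX)_i^{-k_i},\quad g\in\GL_r(K),\ k_i\geq1,\ k_1+\cdots+k_r=k.
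\end{equation}
For $\rho\in R_k$ and a congruence subgroup $\Gamma\subseteq G(A)$, put $\cP_\Gamma(\rho)=\sum_{\gamma\in\Gamma}\rho|\gamma$.

\begin{lem}\label{LemPoin}
\begin{enumerate}
\item The series $\cP_\Gamma(\rho)$ converges to an element of $S_k(\Gamma)$.
\item Let $\Gamma=\Gamma_1(\frn)$ and $\rho=X_1^{-1}\rho'(X_2,\ldots,X_r)$ with $\rho'\in R'_{k-1}$. Then $c_1(\cP_\Gamma(\rho))=\cP_{\Gamma'}(\rho')$. If $\eta\in\Gamma_0(\frn)$ and $\eta_{11}\bmod\frn$ is not in $\bF_q^\times$, then $c_1(\cP_\Gamma(\rho)|\eta)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may take $\rho$ as in (\ref{EqnFrac}). On an affinoid subdomain of the slice $\omega_r=1$, there is $\varepsilon>0$ with $|a\omega|\geq\varepsilon\max_i|a_i|$ for all row vectors $a\in K^r$. Hence the terms tend to zero uniformly there.

Now fix $h\in\GL_r(K)$ and $\omega'$. The rows $a$ of the matrices $g\gamma h$ lie in a finitely generated $A$-module, so the $|a\omega|$ have a common positive lower bound on $d(z)\geq1$. Each such matrix has a row with $a_1\neq0$, and for this row $|a\omega|\geq|a_1|d(z)$. Thus $\cP_\Gamma(\rho)|h\to0$ as $d(z)\to\infty$.

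For (2), fix $\omega'$. A small circle in the variable $u$ is covered by a bounded set of $z$ with $d(z)\geq1$, on which the series converges uniformly. We may therefore compute $c_1(\cP_\Gamma(\rho)|\eta)$ orbit by orbit, for the right action on $\Gamma\eta$ of the matrices $\left(\begin{smallmatrix}1&*\\0&I\end{smallmatrix}\right)\in\Gamma$. The orbit of $\gamma=\left(\begin{smallmatrix}a&b\\c&\gamma'\end{smallmatrix}\right)$ contributes $\sum_{\beta\in\Lambda}H(z+\beta)$, where
\[
H(z)=(az+b\omega')^{-1}\rho'(cz+\gamma'\omega').
\]
Note that $a\neq0$, since it is a unit modulo $\frn$. Expanding
\[
\sum_{\beta\in\Lambda}\frac{1}{z+\beta-Z}=\frac{1}{x-e_\Lambda(Z)}=u+\sum_{j\geq1}e_\Lambda(Z)^ju^{j+1}
\]
around $Z=z_0$, we see that the coefficient of $u$ in $\sum_\beta(z+\beta-z_0)^{-j}$ is $1$ for $j=1$ and $0$ for $j\geq2$. By partial fractions, the orbit contributes $\lim_{z\to\infty}zH(z)$ to the coefficient of $u$.

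This limit vanishes if $c\neq0$. If $c=0$, then $a\in\bF_q^\times$, which proves the last assertion. For $\eta=1$, the orbits with $c=0$ have $a=1$, are indexed by $\gamma'\in\Gamma'$, and contribute $\rho'(\gamma'\omega')$.
\end{proof}

\section{Eigenforms with unit eigenvalues}\label{SecUnit}

In this section, $\frn$ and $\wp$ are arbitrary and $\Gamma=\Gamma_1(\frn)$.

\subsection{Multiplicative polynomial functions}

For a function $\lambda$ from $A$ to a field, put $(\Delta_a\lambda)(b)=\lambda(a+b)-\lambda(b)$. We call $\lambda$ polynomial if there is $m$ such that $\Delta_{a_1}\cdots\Delta_{a_m}\lambda=0$ for all $a_1,\ldots,a_m\in A$. The restriction of a multi-additive function on $A^{m-1}$ to the diagonal has this property.

\begin{lem}\label{LemZero}
Let $\lambda:A\to\bar{\bF}_p$ be a multiplicative polynomial function with $\lambda(0)=0$ and $\lambda(1)=1$. Then $\lambda(a)=0$ for some $a\neq0$.
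\end{lem}
\begin{proof}
As $\lambda$ is not constant, there is a largest $s\geq1$ such that some $s$-fold difference of $\lambda$ is non-zero. Every $s$-fold difference is then a constant, namely
\[
\theta(a_1,\ldots,a_s)=\Delta_{a_1}\cdots\Delta_{a_s}\lambda=\sum_{J\subseteq\{1,\ldots,s\}}(-1)^{s-\sharp J}\lambda\Bigl(\sum_{j\in J}a_j\Bigr).
\]
The identity $\Delta_{a+b}=\Delta_a+\Delta_b+\Delta_a\Delta_b$ shows that $\theta$ is multi-additive. Multiplicativity gives $\theta(aa_1,\ldots,aa_s)=\lambda(a)\theta(a_1,\ldots,a_s)$.

Thus $\theta$ defines a non-zero linear form on the finitely generated $\bar\bF_p$-algebra $\bar\bF_p\otimes A^{\otimes s}$, where the tensor products are over $\bF_p$. It vanishes on the ideal generated by the elements $a^{\otimes s}-\lambda(a)$, so this ideal is proper. By the Nullstellensatz, there are ring homomorphisms $\sigma_j:A\to\bar\bF_p$ with $\lambda(a)=\sigma_1(a)\cdots\sigma_s(a)$ for all $a$. Since $\sigma_1$ is not injective, the lemma follows.
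\end{proof}

\subsection{Order of vanishing at infinity}

\begin{prop}\label{PropOrder}
Let $r\geq2$, and let $f\neq0$ be a weak modular form for $\Gamma$ which is an eigenvector for $D$. Suppose that for every $Q$ we have $T_{Q,1}f=\lambda_Qf$ with a $\wp$-adic unit $\lambda_Q$. Then $c_1(f)\neq0$.
\end{prop}
\begin{proof}
For $0\neq\frem\in A$ and a function $F(z,\omega')$ which is $\Lambda$-periodic in $z$, put
\[
(\Psi_\frem F)(z,\omega')=\frac1\frem\sum_{\beta\in\Lambda/\frem\Lambda}F\left(\frac{z+\beta}{\frem},\omega'\right).
\]
We have $\Psi_{\frem_1\frem_2}=\Psi_{\frem_1}\Psi_{\frem_2}$. Let $\varphi$ be the Drinfeld module of $\Lambda$, so that $\varphi_\frem(e_\Lambda(z))=e_\Lambda(\frem z)$.

First we show that $c_j(f)=0$ for $j\leq0$. Fix $\omega'$ and $Q\mid\frn$, so that $\Psi_Qf=\lambda_Qf$. For large $R$, let
\[
\|f\|_R=\max_j|c_j(f)(\omega')|R^{-j}
\]
be the supremum norm on $|x|=R$. For such $x$, the roots of $\varphi_Q(y)=x$ have a common absolute value $R_1$, which is a constant multiple of $R^{1/\deg(\varphi_Q)}$. Hence $|Q\lambda_Q|\,\|f\|_R\leq\|f\|_{R_1}$. Suppose that $c_j(f)(\omega')\neq0$ for some $j<0$. For large $R$, the maximum defining $\|f\|_{R_1}$ is then attained at a negative index, and so $\|f\|_R\geq(R/R_1)\|f\|_{R_1}$. This is impossible, since $R/R_1\to\infty$. Thus $f$ tends to $c_0(f)$ as $|x|\to\infty$. As $p$ divides $\sharp(\Lambda/Q\Lambda)$, we get $\lambda_Qc_0(f)=0$.

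Let $m\geq1$ be the least integer with $c_m(f)\neq0$. Define a multiplicative function $\lambda$ on $A$ by
\[
\lambda(0)=0,\quad \lambda(Q)=\lambda_Q,\quad \lambda(c)=c^{m-1}\ (c\in\bF_q^\times).
\]
We claim that, for all $\frem\neq0$ and all $\omega'$,
\begin{equation}\label{EqnLead}
\Psi_\frem f\in\lambda(\frem)c_m(f)u^m+u^{m+1}\bC_\infty[[u]].
\end{equation}
This is clear for $\frem\in\bF_q^\times$. We assume it for $\frem$ and prove it for $\frem Q$.

Since $f$ is an eigenvector for $D$, the formula (\ref{EqnHecke}) shows that $\Psi_Qf-\lambda_Qf$ is a linear combination of functions $Vf$. Here $(VF)(z,\omega')=F(z,g'\omega')$, and $\Lambda_1=A^{r-1}g'\omega'$ contains $\Lambda$ with quotient $A/(Q)$. If $Q\mid\frem$, the terms of the sum defining $\Psi_\frem Vf$ are constant on the cosets of the non-trivial $p$-group $\frem\Lambda_1/\frem\Lambda$, and thus $\Psi_\frem Vf=0$. If $Q\nmid\frem$, then $\Lambda/\frem\Lambda=\Lambda_1/\frem\Lambda_1$ and $\Psi_\frem Vf=V\Psi_\frem f$. This lies in $u^{2m}\bC_\infty[[u]]$ by Lemma \ref{LemCoeff} (2). In both cases
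\[
\Psi_{\frem Q}f-\lambda_Q\Psi_\frem f\in u^{m+1}\bC_\infty[[u]],
\]
which proves the claim.

Now suppose $m\geq2$, and fix $\omega'$ with $c_m(f)(\omega')\neq0$. By (\ref{EqnLead}) and Lemma \ref{LemCoeff} (1), we have
\[
\lambda(\frem)\,c_m(f)(\omega')=\langle f(\cdot,\omega'),\varphi_\frem(Z)^{m-1}\rangle.
\]
Since $m\geq2$, this holds for $\frem=0$ too. As $\frem\mapsto\varphi_\frem$ is additive, the function $\lambda$ is polynomial. So is its reduction $A\to\bar\bF_p$ at the chosen place above $\wp$. This reduction vanishes only at $0$, which contradicts Lemma \ref{LemZero}.
\end{proof}

\subsection{Triviality of the unit part}\label{SubsecUnit}

For a weak modular form $f$ of weight $k$, applying $c_1$ to $f$ successively $r-1$ times gives $\ell(f)\omega_r^{-(k-r+1)}$ with some $\ell(f)\in\bC_\infty$. From (\ref{EqnC1}) we obtain
\begin{equation}\label{EqnEll}
\ell(T_{Q,i}f)=\ell(f).
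\end{equation}
Let $D_0\subseteq D$ be the group of diagonal matrices in $G(\bF_q)$. For $\tau=\diag(\tau_1,\ldots,\tau_r)\in D_0$, we have
\[
\ell(f|\tau)=(\tau_1\cdots\tau_{r-1})^{-1}\tau_r^{-(k-r+1)}\ell(f)=\tau_r^{r-k}\ell(f).
\]
Let $\mathcal{F}$ be the space of functions $\phi:D\to\bC_\infty$ with $\phi(\eta\tau)=\tau_r^{r-k}\phi(\eta)$ for all $\tau\in D_0$. Its dimension is $[D:D_0]=\delta(\frn)$. We have a $D$-equivariant map
\[
L:S_k(\Gamma)\to\mathcal{F},\quad L(f)(\eta)=\ell(f|\eta).
\]

\begin{prop}\label{PropL}
The map $L$ restricts to an isomorphism $S_k^\unit(\Gamma)\to\mathcal{F}$.
\end{prop}
\begin{proof}
Put $f_0=\cP_\Gamma((X_1\cdots X_r)^{-1}X_r^{r-k})$. Lemma \ref{LemPoin} (2) gives $L(f_0)(1)=1$. If $L(f_0)(\eta)\neq0$, the same lemma shows that $\eta\in\diag(1,\eta')D_0$ for some $\eta'\in D'$. By (\ref{EqnC1}) and induction on $r$, we get $\eta\in D_0$. Hence the translates of $L(f_0)$ span $\mathcal{F}$, and $L$ is surjective.

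By (\ref{EqnEll}), we have $L\circ T_{Q,i}=L$. Thus $L$ kills every simultaneous generalized eigenspace except that of the trivial eigensystem, and $L(S_k^\unit(\Gamma))=\mathcal{F}$.

The space $\Ker(L)\cap S_k^\unit(\Gamma)$ is stable under the Hecke and diamond operators. If it is non-zero, it contains a common eigenvector $f$ for all of them. By Proposition \ref{PropOrder} and (\ref{EqnC1}), the weak modular form $c_1(f)$ is non-zero, and it is again a common eigenvector whose Hecke eigenvalues are $\wp$-adic units. Repeating this, we arrive at $\ell(f)\neq0$, a contradiction.
\end{proof}

Since $L\circ T_{Q,i}=L$, Proposition \ref{PropL} proves Theorem \ref{ThmUnit}.

\section{Steinberg module and ordinary Poincar\'e series}\label{SecSt}

\subsection{An integral model}\label{SubsecModel}

For $g\in M_r(K)$ with non-zero rows $a_1,\ldots,a_r$, put
\[
[g]=[a_1,\ldots,a_r]=\frac{\det(g)}{(a_1X)\cdots(a_rX)}.
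\]
Let $\St$ be the $\bF_q$-span of these functions. We have $[g]|h=[gh]$, and $[g]$ does not change when a row is rescaled. Cramer's rule gives
\begin{equation}\label{EqnRel}
\sum_{j=0}^r(-1)^j[a_0,\ldots,\widehat{a_j},\ldots,a_r]=0.
\end{equation}

As in \cite{AR}, the space $\St$ is spanned by the $[\gamma]$ with $\gamma\in G(A)$. Indeed, suppose that $a_1,\ldots,a_r\in A^r$ have non-constant determinant. Then there is a non-zero $a_0=\sum_i b_ia_i\in A^r$ with $b_i\in K$ and $|b_i|<1$ for all $i$, and the other terms of (\ref{EqnRel}) have smaller determinants.

Let $\St_0$ be the span of the $[g]$ with $g\in\GL_r(\bF_q)$. By the presentation in \cite[\S3]{LS}, it is a non-zero quotient of the Steinberg representation of $G(\bF_q)$ over $\bF_q$. That representation is absolutely irreducible, projective and self-dual \cite{Hum}. Hence $\St_0$ is isomorphic to it, and has the basis $\{[\nu]\mid\nu\in N(\bF_q)\}$.

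Let $Y$ be another vector of $r$ variables, and let $V_k$ be the $A$-dual of the module of homogeneous polynomials of degree $k-r$ in $A[Y]$. Matrices $g$ with $g^{-1}\in M_r(A)$ act on $V_k$ from the right by $(\mu|g)(\Phi)=\mu(\Phi(g^{-1}Y))$. Define
\[
\rho:\St\otimes_{\bF_q}V_k\to R_k
\]
by sending $s\otimes\mu$ to the value of $\mu$ on the part of degree $k-r$ in $Y$ of the Taylor expansion of $s(X+Y)$. Then $\rho(\xi|g)=\rho(\xi)|g$. If $\mu$ runs over the basis dual to the monomials, then $\rho([1]\otimes\mu)$ runs, up to sign, over the functions (\ref{EqnFrac}) with $g=1$. In particular, the image of $\rho$ spans $R_k$.

Let $M_k(\Gamma)$ be the module of $\Gamma$-coinvariants of $\St\otimes V_k$. The composite $\cP_\Gamma\circ\rho$ induces a map
\[
\cP_\Gamma:M_k(\Gamma)\otimes_A\bC_\infty\to S_k(\Gamma).
\]
A double coset $\Gamma h\Gamma=\coprod_jg_j\Gamma$ with $h^{-1}\in M_r(A)$ acts on $M_k(\Gamma)$ by $\xi\mapsto\sum_j\xi|g_j$. The map $\cP_\Gamma$ commutes with this action, since both composites send $\xi$ to $\sum_{g\in\Gamma h\Gamma}\rho(\xi)|g$. Note that $M_r(\Gamma)=\St_\Gamma\otimes A$, and that in weight $r$ the operators are defined on the $\bF_q$-vector space $\St_\Gamma$.

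The use of partial fractions in the next proof is modelled on \cite{PS,Pin}.

\begin{prop}\label{PropModel}
\begin{enumerate}
\item The representation $M_k(\Gamma(\frn))$ of $G(A/(\frn))$ is induced from the representation $\St_0\otimes V_k$ of $G(\bF_q)$.
\item For $\Gamma=\Gamma_1(\frn)$, the $A$-module $M_k(\Gamma)$ is free of finite rank and $\cP_\Gamma$ is injective. It is bijective if $r=2$ or $\deg(\frn)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi_j$ run over the elements $[\nu]\otimes\mu$, with $\nu\in N(\bF_q)$ and $\mu$ dual to a monomial. Up to sign, the $\rho(\xi_j)$ are the functions $\prod_i(\nu X)_i^{-k_i}$. They are linearly independent over $\bar\bF_q$, by the uniqueness of partial fractions in $X_1$, then in $X_2$, and so on. Let $\gamma$ run over representatives of $G(\bF_q)\backslash G(A)/\Gamma(\frn)$. The elements $\xi_j|\gamma$ generate $M_k(\Gamma(\frn))$. We claim that their Poincar\'e series are linearly independent over $\bC_\infty$.

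Let $\omega\in\cO_{\bC_\infty}^r$ have entries whose residues are linearly independent over $\bF_q$. Then $|a\omega|=\max_i|a_i|$ for all $a\in A^r$, and so $|\rho(\xi_j)(g\omega)|<1$ for $g\in G(A)\setminus G(\bF_q)$. Modulo the maximal ideal, $\cP_{\Gamma(\frn)}(\xi_j|\gamma)(\omega)$ is therefore equal to $\rho(\xi_j)(\omega)$ for $\gamma=1$, and to zero for $\gamma\notin G(\bF_q)\Gamma(\frn)$.

Suppose that there is a non-trivial linear relation. After scaling it and translating it by $G(A)$, we may assume that all coefficients are integral and that one with $\gamma=1$ is a unit. The residues of the above $\omega$ are Zariski dense in $\bar\bF_q^r$, so reduction gives a non-trivial relation among the $\rho(\xi_j)$. This proves the claim, and (1) follows.

Since $\St_0$ is projective, (1) implies that $M_k(\Gamma(\frn))$ is free over the group ring of the $p$-group $N(A/(\frn))$. Its module of coinvariants $M_k(\Gamma)$ is thus free over $A$, and the norm map identifies it with the invariants. As $\cP_\Gamma$ is the composite of the norm map and $\cP_{\Gamma(\frn)}$, it is injective. The rank of $M_k(\Gamma)$ is
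\begin{equation}\label{EqnRank}
\frac{[G(A):\Gamma]}{[G(\bF_q):N(\bF_q)]}\binom{k-1}{r-1}.
\end{equation}
For $r=2$, we have $\dim S_k(\Gamma)=(k-1)[G(A):\Gamma]/(q^2-1)$ by \cite[Theorem 16]{Tei} and \cite[Ch.~II, \S2.9]{Ser}. For $\deg(\frn)=1$, we may assume $\frn=t$ by a change of variable, and then $\dim S_k(\Gamma_1(t))=\binom{k-1}{r-1}$ by \cite[\S3.5]{Pin}. Both numbers agree with (\ref{EqnRank}).
\end{proof}

\subsection{Reduction to weight $r$}

Put $\kappa=A/(\wp)$. At levels divisible by $\wp$, we write $U_i=T_{\wp,i}$ and $U=U_1\cdots U_{r-1}$. For $r=2$, the next lemma should be compared with \cite[\S3]{Hat1}.

\begin{lem}\label{LemWeight}
Let $\Gamma=\Gamma_1(\wp^n)$. The formula $s\otimes\mu\mapsto s\otimes\mu(Y_r^{k-r})$ defines a surjection
\[
\pi:M_k(\Gamma)/\wp^nM_k(\Gamma)\to\St_\Gamma\otimes A/(\wp^n)
\]
which commutes with all Hecke operators and satisfies $\pi(\xi|\eta)=\eta_{rr}^{r-k}\pi(\xi)|\eta$ for $\eta\in D$. Its kernel is killed by $U^n$.
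\end{lem}
\begin{proof}
For $g$ in $\Gamma$ or in $\Gamma h_{Q,i}\Gamma$, the last row of $g^{-1}$ is $(0,\ldots,0,1)$ modulo $\wp^n$. For $g=\eta$, it is $(0,\ldots,0,\eta_{rr}^{-1})$. This gives all assertions but the last.

Both sides are free over $A/(\wp^n)$. Hence $\Ker(\pi)\otimes\kappa$ is the kernel of $\pi\otimes\kappa$, which is generated by the $s\otimes\mu$ with $\wp\mid\mu(Y_r^{k-r})$. For $g\in\Gamma h_{\wp,r-1}\Gamma$, only the last column of $g^{-1}$ is non-zero modulo $\wp$. Thus $\mu|g\in\wp V_k$ for such $\mu$, and $U_{r-1}\Ker(\pi)\subseteq\wp\Ker(\pi)$.
\end{proof}

Let $E_k\subseteq S_k(\Gamma_1(\wp))$ be the image of $\cP_{\Gamma_1(\wp)}$, and let $E_k^\ord$ be its ordinary part. The eigenvalues of the $U_i$ on $E_k$ are integral over $A$, so $E_k^\ord$ is the part on which $U$ has unit eigenvalues. For $\frn=\wp$, the exponent of $D$ divides $\sharp\kappa^\times$. Hence $M_k(\Gamma_1(\wp))\otimes\cO_{K_\wp}$ is the direct sum of its eigenspaces for $D$. Applying Lemma \ref{LemWeight} to each of them, we obtain the following, where eigenvalues are counted with multiplicity.

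\begin{cor}\label{CorCount}
The dimension of $E_k^\ord$ is the number of non-zero eigenvalues of $U$ on $\St_{\Gamma_1(\wp)}$. The multiplicity in $E_k^\ord$ of the character $\eta\mapsto\eta_{rr}^{r-k}$ of $D$ is the number of non-zero eigenvalues of $U$ on the quotient $\St_{\Gamma_0(\wp)}$.\qed
\end{cor}

\subsection{The operator $U$ in weight $r$}\label{SubsecFinite}

By Proposition \ref{PropModel} (1), the representation $I=\St_{\Gamma(\wp)}$ of $G(\kappa)$ is induced from $\St_0$. Thus, for a subgroup $H$ of $G(\kappa)$, the coinvariants are
\begin{equation}\label{EqnMackey}
I_H=\St_0\otimes_{\bF_q[G(\bF_q)]}\bF_q[G(\kappa)/H]=\bigoplus_{y\in G(\bF_q)\backslash G(\kappa)/H}(\St_0)_{G_y},
\end{equation}
where $G_y$ is the stabilizer of $y$ in $G(\bF_q)$. We have $\St_{\Gamma_1(\wp)}=I_{N(\kappa)}$ and $\St_{\Gamma_0(\wp)}=I_{B(\kappa)}$.

Write $h_{\wp,i}=\Pi_iw_i$, where $w_i\in G(\bF_q)$ is a signed permutation matrix and $\Pi_i$ agrees with
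\[
\begin{pmatrix}0&\wp^{-1}I_i\\ I_{r-i}&0\end{pmatrix}
\]
up to the signs of its entries. The matrix $\Pi_i$ normalizes $\Gamma_1(\wp)$ and $\Gamma_0(\wp)$. Let $H$ be $N(\kappa)$ or $B(\kappa)$, and let $J_w$ be the operator of the double coset $HwH$ on $I_H$. Then
\begin{equation}\label{EqnFactor}
U_i\xi=J_{w_i}(\xi|\Pi_i)\quad(\xi\in I_H),
\end{equation}
and $\xi\mapsto\xi|\Pi_i$ is bijective.

\begin{lem}\label{LemEven}
In case \textup{(b)} of Theorem \ref{ThmMain}, the operator $U$ on $\St_{\Gamma_1(\wp)}$ has rank $q+1$.
\end{lem}
\begin{proof}
We extend scalars to $\bar\kappa$. Recall that $\St_0$ is irreducible, projective and self-dual. By (\ref{EqnMackey}) and (\ref{EqnFactor}), the rank is therefore the multiplicity of $\St_0$ as a composition factor, for $G(\bF_q)$, of the image of $J_{w_1}$ on $\bar\kappa[G(\kappa)/N(\kappa)]$.

This image is known \cite{CL}, and we recall it. The space consists of the functions $\phi$ on $\kappa^2\setminus\{0\}$, and $(J_{w_1}\phi)(v)=\sum_{\det(v,v')=1}\phi(v')$. If $\phi$ is homogeneous of degree $-j$ with $1\leq j\leq q^2-1$, then
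\[
(J_{w_1}\phi)(v)=\sum_{v'\in\bP^1(\kappa)}\det(v,v')^j\phi(v').
\]
So the image is $\bigoplus_{j=1}^{q^2-1}L_j$, where $L_j$ is the span of the $j$-th powers of $\kappa$-linear forms. This is the irreducible representation of highest weight $j$.

Write $q=2^e$ and $j=\sum_{i=0}^{2e-1}j_i2^i$ with $j_i\in\{0,1\}$. For $i\in\bZ/e\bZ$, let $W_i$ be the $i$-th Frobenius twist of the standard representation of $G(\bF_q)$. The irreducible representations of $G(\bF_q)$ are the square-free tensor products of the $W_i$, and $\St_0=\bigotimes_iW_i$. By Steinberg's tensor product theorem, $L_j$ restricts to $\bigotimes_{i=0}^{e-1}W_i^{\otimes m_i}$ with $m_i=j_i+j_{i+e}\leq2$.

In the Grothendieck ring we have $W_i^2=2+W_{i+1}$, and repeated use of this relation gives the composition factors. Suppose that $\St_0$ is reached by replacing $W_i^2$ with $2$ exactly $b_i$ times and with $W_{i+1}$ exactly $c_{i+1}$ times. Then
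\[
m_i+c_i=1+2b_i+2c_{i+1}\quad\text{for all }i\in\bZ/e\bZ.
\]
Considering the largest $c_{i+1}$, we find that all $c_i\leq1$. If $c_{i+1}=1$, then $c_i=1$ and $m_i=2$. Thus either all $c_i=0$ and all $m_i=1$, or all $m_i=2$. The first case occurs for $q$ values of $j$, and then $L_j$ restricts to $\St_0$. The second occurs for one value of $j$, and $\prod_i(2+W_{i+1})$ contains $\St_0$ once. The total multiplicity is $q+1$.
\end{proof}

\begin{lem}\label{LemTwo}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $r=2$ and $\deg(\wp)\geq3$.
\item[(ii)] $r=2$, $\deg(\wp)=2$ and $q$ is odd.
\item[(iii)] $r=3$ and $\deg(\wp)=2$.
\end{itemize}
Then $U$ is bijective on $\St_{\Gamma_0(\wp)}$, and this space has dimension at least two.
\end{lem}
\begin{proof}
On $I_{B(\kappa)}$, each $J_w$ is a product of operators $J_\sigma$ for simple reflections $\sigma$. The operator $1+J_\sigma$ factors through $I_{P_\sigma}$, where $P_\sigma=B(\kappa)\cup B(\kappa)\sigma B(\kappa)$. By (\ref{EqnFactor}), the bijectivity follows once we show $I_{P_\sigma}=0$. For $r=2$, this space is $(\St_0)_{G(\bF_q)}=0$.

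In case (iii), the set $G(\kappa)/P_\sigma$ consists of the points or of the lines of $\bP^2(\bF_{q^2})$. By duality it is enough to treat points. If $y$ is rational over $\bF_q$, then $G_y$ is a maximal parabolic subgroup. Otherwise $y$ lies on a unique rational line, and $G_y=N_1\rtimes C$. Here $N_1$ is the unipotent radical of the stabilizer of that line, and $C\simeq\bF_{q^2}^\times$ is a non-split torus of its Levi factor $\GL_2(\bF_q)$.

The coinvariants of $\St_0$ under the unipotent radical of a maximal parabolic subgroup form the Steinberg representation of $\GL_2(\bF_q)$, which is the complement of the constants in $\bF_q[\bP^1(\bF_q)]$. Since $C$ is transitive on $\bP^1(\bF_q)$, we get $(\St_0)_{G_y}=0$ for both kinds of $y$. By (\ref{EqnMackey}), this gives $I_{P_\sigma}=0$.

Next we apply (\ref{EqnMackey}) to $H=B(\kappa)$. The orbit of rational flags contributes the line $(\St_0)_{B(\bF_q)}$. We exhibit one more orbit with a non-zero contribution.

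In case (i), take $y\in\bP^1(\kappa)$ of degree at least three over $\bF_q$. Then $G_y=\{\pm1\}$, which acts trivially on $\St_0$.

In case (ii), take $y$ of degree two. Then $G_y$ has order $q+1$ and contains $-1\neq1$. Hence it is not transitive on $\bP^1(\bF_q)$, and $(\St_0)_{G_y}\neq0$.

In case (iii), take a non-rational point $y$ and a rational point $y_0$ off the rational line through $y$. The only rational point on the line $yy_0$ is $y_0$, so the flag $(y,yy_0)$ has stabilizer $C$. The Steinberg character is $q^3$ at $1$, is positive on $\bF_q^\times\subseteq C$, and is $\pm1$ on the other $q^2-q$ elements of $C$, which are regular semisimple \cite{Hum}. Its sum over $C$ is therefore positive. As $p\nmid\sharp C$, we conclude that $(\St_0)_C\neq0$.
\end{proof}

\section{Triviality and non-triviality}\label{SecTriv}

\subsection{Proof of the main theorem}\label{SubsecMain}

Put $\Gamma^{(m)}=\Gamma_1(\wp)\cap\Gamma_0(\wp^m)$ and $\Theta_n=\Gamma^{(n)}/\Gamma_1(\wp^n)$. The latter is a $p$-group of order $\delta(\wp^n)/\delta(\wp)$. For $r=2$, the following lemma is contained in \cite{Hat1,Hat3}.

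\begin{lem}\label{LemControl}
We have $S_k^\ord(\Gamma_1(\wp^n))^{\Theta_n}=S_k^\ord(\Gamma_1(\wp))$.
\end{lem}
\begin{proof}
Put $h=h_{\wp,1}\cdots h_{\wp,r-1}$, so that $(h\gamma h^{-1})_{ij}=\wp^{i-j}\gamma_{ij}$. At each of the levels in question, $Uf=\sum_\nu f|h\nu$, where $\nu$ runs over $h^{-1}N(A)h\backslash N(A)$.

Let $f$ be invariant under $\Gamma^{(m)}$ with $m\geq2$. Then $f|h$ is invariant under
\[
\Gamma^{(m-1)}\cap h^{-1}\Gamma^{(m)}h=\{\gamma\in\Gamma^{(m-1)}\mid\gamma_{ij}\in\wp^{j-i}A\text{ for }i<j\}.
\]
By the Iwahori decomposition, the $\nu$ represent the cosets of this group in $\Gamma^{(m-1)}$. Thus $Uf$ is invariant under $\Gamma^{(m-1)}$, and $U^{n-1}$ maps $S_k(\Gamma^{(n)})$ into $S_k(\Gamma_1(\wp))$. Since $U$ is bijective on $S_k^\ord(\Gamma_1(\wp^n))^{\Theta_n}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose that (a) or (b) holds. Then $E_k=S_k(\Gamma_1(\wp))$ by Proposition \ref{PropModel}. In case (a), the space $\St_{\Gamma_1(\wp)}$ has dimension $1=\delta(\wp)$ by (\ref{EqnRank}). In case (b), the rank of $U$ on it is $q+1=\delta(\wp)$ by Lemma \ref{LemEven}. So Corollary \ref{CorCount} gives $\dim S_k^\ord(\Gamma_1(\wp))\leq\delta(\wp)$.

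A representation $W$ of the $p$-group $\Theta_n$ in characteristic $p$ satisfies $\dim W\leq\sharp\Theta_n\cdot\dim W^{\Theta_n}$, by Nakayama's lemma for its dual. Hence Lemma \ref{LemControl} yields $\dim S_k^\ord(\Gamma_1(\wp^n))\leq\delta(\wp^n)$. The ordinary part contains the unit part, so by Theorem \ref{ThmUnit} they coincide. This proves the triviality and the dimension formulas.

For the converse, first suppose that $\frn$ has a prime factor $Q\neq\wp$. Take $0\neq f\in S_k^\unit(\Gamma_1(\wp))$ and put
\[
\tilde f=f|\diag(Q,1,\ldots,1)\in S_k(\Gamma_1(\frn)).
\]
Conjugation by this diagonal matrix permutes the cosets of the matrices (\ref{EqnU}) for $\wp$. Hence $U_i\tilde f=\tilde f$ for all $i$, and $\tilde f$ is ordinary. On the other hand,
\[
T_{Q,1}\tilde f=\sum_{\beta\in\Lambda/Q\Lambda}f(z+\beta,\omega')=0\neq\tilde f.
\]

Finally, suppose that $\frn=\wp^n$ and that neither (a) nor (b) holds. It suffices to show that the Hecke action on $E_k^\ord$ is non-trivial for all $k\geq r$. In the cases of Lemma \ref{LemTwo}, Corollary \ref{CorCount} shows that some character of $D$ occurs at least twice in $E_k^\ord$. By Proposition \ref{PropL}, no character occurs twice in $S_k^\unit(\Gamma_1(\wp))$. Thus $E_k^\ord$ is not contained in the unit part, and the action is non-trivial.

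Every other case is reached from one of these by increasing the rank, so we argue by induction on $r$. Take $f'\in(E'_{k-1})^{\ord}$ of rank $r-1$ with $T'_{Q,i}f'\neq f'$ for some $Q$ and $i$. By Lemma \ref{LemPoin} (2), there is $f\in E_k$ with $c_1(f)=f'$. By (\ref{EqnC1}), the map $c_1$ sends the generalized eigenspace of $(U_1,\ldots,U_{r-1})$ for a tuple of eigenvalues into that of $(1,U'_1,\ldots,U'_{r-2})$ for the same tuple. We may therefore replace $f$ by its ordinary component. Then
\[
c_1(T_{Q,i+1}f-f)=T'_{Q,i}f'-f'\neq0,
\]
which completes the proof.
\end{proof}

\subsection{Non-triviality of Hida theory in rank two}\label{SubsecHida}

From now on $r=2$, and we write $T_Q=T_{Q,1}$. The following fact was deduced by de Vries \cite{dV} from work of Joshi--Petrov \cite{JP}. We include a short proof.

\begin{lem}\label{LemInj}
Every $T_Q$ is injective on $S_k(\SL_2(A))$.
\end{lem}
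\begin{proof}
Choose a monic $P\neq Q$ of degree one and put $\Gamma=\Gamma_1(P)$. For $g\in\Gamma h_{Q,1}\Gamma$, the matrix $g^{-1}\bmod P$ is upper triangular with diagonal $(Q,1)$. Filtering $V_k/PV_k$ by monomials, we get a filtration of $M_k(\Gamma)/PM_k(\Gamma)$. Its graded pieces are quotients of $\St_\Gamma$, on which the operator is induced by $Q^jT_Q$ for various $j$. The space $\St_\Gamma$ is a line, and $T_Q=1$ on it by Theorem \ref{ThmUnit}. Hence $T_Q$ is invertible modulo $P$ on $M_k(\Gamma)$. By Proposition \ref{PropModel}, it is injective on $S_k(\Gamma)\supseteq S_k(\SL_2(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHida}]
By Proposition \ref{PropModel}, we have
\[
S_2(\Gamma_1(\wp^n))=\St_{\Gamma_1(\wp^n)}\otimes\bC_\infty,
\]
so all Hecke eigenvalues in weight two lie in $\bar\bF_q$. By Theorems \ref{ThmMain} and \ref{ThmUnit}, there is a common eigenvector of the Hecke and diamond operators in $\St_{\Gamma_1(\wp)}\otimes\bar\kappa$ which is not killed by $U$ and is killed by some $T_Q$. Its character of $D\simeq\kappa^\times$ is $\eta\mapsto\eta_{22}^{k-2}$ for some $k\geq3$.

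By Lemma \ref{LemWeight}, this eigensystem occurs in the reduction of the lattice $M_k(\Gamma_1(\wp))^D$. Lifting the eigenvalues, we find $0\neq f\in S_k(\Gamma_0(\wp))$ with
\[
Uf=\alpha f,\quad T_Qf=\lambda f,
\]
where $\alpha$ is a $\wp$-adic unit and $\lambda$ is not.

The trace of $f|\Pi_1$ to $\SL_2(A)$ is $f|\Pi_1+Uf=f|\Pi_1+\alpha f$. It is non-zero, since $f|\Pi_1^2=\pm\wp^{k-2}f$ and $\alpha^2\neq\pm\wp^{k-2}$. As $\Pi_1$ commutes with $T_Q$ on $S_k(\Gamma_0(\wp))$, this trace has $T_Q$-eigenvalue $\lambda$. Lemma \ref{LemInj} gives $\lambda\neq0$. Being neither zero nor a $\wp$-adic unit, $\lambda$ is transcendental over $\bF_q$. This proves (1).

For (2), every eigenspace of $T_Q$ in $S_2^\ord(\Gamma_1(\wp^n))$ contains a non-zero vector fixed by $\Theta_n$. By Lemma \ref{LemControl}, the eigenvalues lie in a finite subset of $\bar\bF_q$ which is independent of $n$. Suppose that the Jordan blocks have bounded size. Then there is a non-zero $F\in\bF_q[Z]$ such that $F(T_Q)$ kills $S_2^\ord(\Gamma_1(\wp^n))$ for all $n$.

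For each $n$, the operator $F(T_Q)U^j$ then kills $\St_{\Gamma_1(\wp^n)}$ for some $j$. By Lemma \ref{LemWeight}, the operator $F(T_Q)U^{j+n}$ is divisible by $\wp^n$ on the lattice $M_k(\Gamma_1(\wp^n))$ of $S_k(\Gamma_1(\wp^n))$. Since $F(\lambda)\alpha^{j+n}$ is one of its eigenvalues, $F(\lambda)$ has $\wp$-adic valuation at least $n$. This holds for all $n$, so $F(\lambda)=0$, which contradicts the transcendence of $\lambda$.
\end{proof}

\end{document}
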